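\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Equivalence of Impartial Games\\ with Three or More Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Propp asked whether equivalence of three-player impartial games is decidable. We show that it is, and that the problem is PSPACE-complete; the same holds for every number of players $n\geq 3$. The decision procedure resembles the linking method that Conway and Siegel developed for two-player mis\`ere games.

Decidability and PSPACE-hardness hold under every play convention. We also show that some unequal games can be told apart only by games of superpolynomial birthday.
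\end{abstract}

\section{Introduction}

Two games are equal if they are interchangeable in every disjunctive sum. This definition involves infinitely many sums, and one of the first tasks in any theory of games is to replace it with a finite test.

For two players the task is complete. Normal play is covered by the theorems of Sprague and Grundy~\cite{grundy,sprague} and of Conway~\cite{conway}. Mis\`ere play, in which one cannot subtract, was handled by Conway~\cite{conway} for impartial games and by Siegel~\cite{siegel} for partizan games. Their method is to ask when two games are \emph{linked}, that is, when a single summand gives each of them a prescribed outcome. A linking game is built by taking as its options the witnesses to simpler requirements.

The three-player theory is due to Propp~\cite{propp}. Here the last player to move wins, and the outcome records which player, if any, can force a win against the other two. Propp found the addition table for outcomes and classified Nim positions up to equivalence. Among his closing questions, he asked whether there is a decision procedure for equivalence, and how the theory extends to $n$ players. Spindler~\cite{spindler} later developed a parallel $n$-player theory in which the player who cannot move is the only loser, and showed that the usual rule for reversible moves in impartial games fails there. We know of no earlier decision procedure or complexity bound in either theory.

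In this paper we define a similar notion of linking for arbitrary finite sets of requirements. This decides equivalence for any number of players and any play convention. Under Propp's convention the procedure needs only polynomial space (Theorem~\ref{thm:upper}); to prove this we extend part of his addition table to $n$ players. We then show that for $n\geq3$ the problem is PSPACE-hard under every convention, even when the games are written out in full as trees (Theorem~\ref{thm:hard}). Thus Propp's problem is PSPACE-complete for every $n \geq 3$.

\section{Multiplayer Equivalence}

All games are finite and impartial, and a game is identified with its set of options. We write $G'$ for a typical option of $G$, and $G^{(j)}$ for a typical position reached in exactly $j$ moves. The empty game is $0$, and ``nonzero'' means having an option. Put $\sharp G=\{G\}$, and let $C_\ell=\sharp^\ell 0$ be the \emph{chain} of length~$\ell$.

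There are $n$ players, who move in cyclic order. At any moment they occupy \emph{seats} indexed by $\Z_n$, and the player in seat $i$ will make the $i$th move from now. Thus seat~$1$ is the next player, seat~$0$ is the previous player, and each move lowers every player's seat by one.

A \emph{play convention} is a nonempty proper subset $V\subset\Z_n$, namely the seats that win when play ends. Propp's convention is $V=\{0\}$, and Spindler's is $V=\Z_n\setminus\{1\}$. We regard $n$ and $V$ as fixed.

\begin{definition}
The \emph{outcome} $o(G)\subseteq\Z_n$ is given by $o(0)=V$ and, for nonzero~$G$, by the following rules.
\begin{enumerate}
\item[(i)] $1\in o(G)$ iff $0\in o(G')$ for some $G'$.
\item[(ii)] For $i\neq1$, we have $i\in o(G)$ iff $i-1\in o(G')$ for every $G'$.
\end{enumerate}
We write $G\equiv H$ iff $o(G+X)=o(H+X)$ for all games $X$.
\end{definition}

So $i\in o(G)$ means that the player in seat $i$, whom we call \emph{Solo}, can force a win against all her opponents together. We will use the following consequence of (ii) without comment: if $i\in o(G)$ and $0\leq j<i\leq n$, then $i-j\in o(G^{(j)})$ for every $G^{(j)}$.

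The next observation was made by Spindler for his convention.

\begin{proposition}\label{prop:proper}
No game has outcome $\Z_n$.
\end{proposition}

\begin{proof}
Such a game would be nonzero. By (ii), the option supplied by (i) would again have outcome $\Z_n$, giving an infinite descent.
\end{proof}

\section{Absorbing Games and Types}

From now on we assume $n\geq3$. The first difference from the two-player theory is the existence of games that spoil every sum. Propp and Spindler found such games for their conventions; the following construction works for all $V$.

\begin{lemma}\label{lem:omega}
There is a game $\Omega$ with $o(\Omega+X)=\emptyset$ for every $X$.
\end{lemma}

\begin{proof}
Call $N$ \emph{neutral} if it is $0$, or if it has $C_{n-1}$ as an option and each of its options can be reduced to $0$ in exactly $n-1$ moves. We claim that then $o(N+X)\subseteq o(X)$.

Let $N$ be nonzero, and suppose the opponents can defeat Solo on $X$. They follow the same strategy on $N+X$. If Solo moves in $N$, they spend their next $n-1$ moves reducing that component to $0$. If it is their turn when $X$ is exhausted and $N$ is untouched, they move to $C_{n-1}$. Either way $N$ takes up exactly $n$ consecutive moves, so Solo still loses. This proves the claim.

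Now put
\[J_1=\{C_0,\ldots,C_{n-2}\},\qquad J_2=\{J_1,C_{n-1}\},\qquad J_3=\{J_2,J_1,C_{n-1}\}.\]
Since $n\geq3$, both $J_2$ and $J_3$ are neutral. For each $0\leq k\leq n-1$, a neutral position can be reached from $J_3$ in exactly $k$ moves: it is $J_3$, or $J_2$, or else $0$ by way of $J_1$ and $C_{k-2}$. So $0\in o(J_3+X)$ would give $-k\in o(X)$ for all $k$, contrary to Proposition~\ref{prop:proper}. Hence $0\notin o(J_3+X)$ for all $X$.

Finally, let $\Omega=J_3+J_3+C_n$. On $\Omega+X$ the opponents move in $C_n$ until it is Solo's turn. Her move leaves a copy of $J_3$ intact and puts her in seat~$0$, so she loses.
\end{proof}

For the rest of this section let $V=\{0\}$. Each play then has a single winner, so $o(G)$ has at most one element. If $o(G)=\{k\}$, we say that $G$ is \emph{typed} and has \emph{type} $k$. A nonzero game of type $k$ has an option of type $k-1$, and if $k\neq1$ then all its options have that type.

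For $n=3$ the following proposition is contained in Propp's addition table. The last step in the proof of (b) is his argument.

\begin{proposition}\label{prop:types}
Let $V=\{0\}$, and suppose that $K+X$ has type $i$.
\begin{enumerate}
\item[(a)] If $X$ has type $0$, then $K$ has type $i$.
\item[(b)] If $K$ and $X$ have types $k$ and $x$, then $i=k+x$ in $\Z_n$, except possibly when $i=1$ and $1\in\{k,x\}$.
\item[(c)] If $i=0$, then $K$ and $X$ are both typed.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose the opponents can defeat seat $i$ on $K$. They follow the same strategy on $K+X$, and answer each move by Solo in the second component with $n-1$ moves there that restore type $0$. When $K$ is exhausted, Solo is not in seat~$0$ and the remaining game has type $0$. So she loses, a contradiction.

We prove (b) and (c) together, by induction on the birthday of $K+X$.

(b) By (a) we may assume $1\leq k,x\leq n-1$. Take $1\leq i\leq n$. If $i=1$, we may assume $k,x\geq2$, and we apply induction to an option of type $0$. If $i\geq3$, we apply induction to $K'+X$, where $K'$ has type $k-1$.

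So let $i=2$. If $k=1$, then (a), applied to $K'+X$ with $K'$ of type $0$, gives $x=1$, as required. Likewise $x=1$ gives $k=1$. Suppose then that $k,x\geq2$ and $k+x\neq2$ in $\Z_n$.

Any $K'+X$ has an option of type $0$. By induction this is not of the form $K'+X'$, so it is some $K''+X$, and $K''$ has type $-x$. Since $-x\neq k-2$, we must have $k=2$. Symmetrically $x=2$, and some $K+X''$ has type $0$. Both $K''$ and $X''$ have type $-2$. But $K''+X''$ is two moves from $K''+X$, so it too has type $-2$. By induction this must be the exceptional case, whence $n=3$.

Now $K''+X''$ has type $1$, so it has an option of type $0$; by symmetry, say $K'''+X''$. Then $K'''$ has type $2$. So does $X$, and so does $K'''+X$, which is an option of $K''+X$. This contradicts the inductive hypothesis.

(c) If one summand is typed, then at most $n-1$ moves take it to type $0$, and (a) shows that the other is typed. So suppose that neither is typed.

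Choose a maximal run of moves from $K$ through untyped positions, say of length $a$ and ending at $K^*$. Choose a similar run from $X$, of length $b$. We may assume $a\leq b$. If $a+b\geq n-1$, then $n-1$ moves lead to a sum of two untyped games that has type $1$, and its option of type $0$ contradicts the inductive hypothesis. Therefore $2a\leq n-2$, so that $j=n-a-1$ is at least $2$.

All options of $K^*$ are typed, but $K^*$ is not. So it has options $K_1,K_2$ of different types $k_1,k_2\in\{0,\ldots,n-1\}$. Each $K_\nu+X$ has type $j$. If $k_\nu<j$, then $k_\nu$ further moves take $K_\nu$ to type $0$, and (a) shows that $X$ is typed. Hence $k_1,k_2\geq j$.

From $K_1+X$, make $j-1$ moves in $K_1$. The resulting sum has an option of type $0$. By induction it arises from a move in $X$, to some $X_1$ of type $n+j-1-k_1$; this number lies between $j$ and $n-1$. Now $K_2+X_1$ has type $j-1$, and neither summand has type $1$. By (b) we get $k_1=k_2$, a contradiction.
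\end{proof}

\section{The Decision Procedure}

We assume that games are given by listing their subpositions, together with the options of each.

\begin{theorem}\label{thm:upper}
Let $G$ and $H$ have $s$ subpositions in all.
\begin{enumerate}
\item[(a)] For every $V$, one can decide whether $G\equiv H$ in time $2^{O(s)}$. If $G\not\equiv H$, then they are distinguished by a game born by day $4^{ns}$.
\item[(b)] If $V=\{0\}$, one can decide whether $G\equiv H$ in space polynomial in $s$.
\end{enumerate}
\end{theorem}

In~\cite{conway,siegel}, a link is a game that meets two requirements at once. For the proof of Theorem~\ref{thm:upper} we must allow any number of them.

\begin{definition}
A \emph{demand} is a triple $\delta=(K,i,\pm)$, where $K$ is a subposition of $G$ or $H$ and $i\in\Z_n$. A game $X$ \emph{meets} the positive demand $(K,i,+)$ if $i\in o(K+X)$, and it meets the negative demand $(K,i,-)$ otherwise. A set $\Delta$ of demands is \emph{linked (by $X$)} if some game $X$ meets all of them.
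\end{definition}

Thus $G\not\equiv H$ iff one of the $2n$ sets $\{(G,i,\pm),(H,i,\mp)\}$ is linked.

The \emph{options} of $\delta=(K,i,\pm)$ are the demands $(K',i-1,\pm)$, and its \emph{shift} is $\delta^\downarrow=(K,i-1,\pm)$. The demands $(K,1,+)$, and the demands $(K,i,-)$ with $i\neq1$, are \emph{existential}. All others are \emph{universal}. For nonzero $X$, the definition of outcome says:
\begin{enumerate}
\item[($\forall$)] $X$ meets a universal $\delta$ iff $X$ meets every option of $\delta$ and every $X'$ meets~$\delta^\downarrow$.
\item[($\exists$)] $X$ meets an existential $\delta$ iff $X$ meets some option of $\delta$ or some $X'$ meets~$\delta^\downarrow$.
\end{enumerate}

\begin{definition}
An \emph{expansion} of $\Delta$ is a set $\Sigma\supseteq\Delta$ such that:
\begin{enumerate}
\item[(i)] Each member of $\Sigma$ arises from a member of $\Delta$ by taking options zero or more times; and
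\item[(ii)] $\Sigma$ contains every option of each of its universal members.
\end{enumerate}
Let $\Sigma_\forall$ be the set of universal members. An existential $\delta\in\Sigma$ is \emph{pending} if none of its options lies in $\Sigma$. The \emph{successors} of $\Sigma$ are the sets $(\Sigma_\forall\cup\{\delta\})^\downarrow$ with $\delta$ pending. If no demand is pending, the only successor is $\Sigma_\forall^\downarrow$.
\end{definition}

\begin{theorem}[Linking Theorem]\label{thm:link}
~
\begin{enumerate}
\item[(a)] If the successors of an expansion $\Sigma$ are linked by $X_1,\ldots,X_k$ respectively, then $\Sigma$ is linked by $\{X_1,\ldots,X_k\}$.
\item[(b)] If a nonzero $X$ links $\Delta$, then $X$ links an expansion of $\Delta$ each of whose successors is linked by an option of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The game $X=\{X_1,\ldots,X_k\}$ is nonzero. We show that it meets each $\delta=(K,i,\pm)\in\Sigma$, by induction on $K$. If $\delta$ is universal, then its options lie in $\Sigma$ and its shift lies in every successor, so ($\forall$) applies. If $\delta$ is existential, then either one of its options lies in $\Sigma$ or its shift lies in some successor, so ($\exists$) applies.

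(b) Among the demands allowed by (i), let $\Sigma$ consist of those that $X$ meets. By ($\forall$), this is an expansion, and every $X'$ links $\Sigma_\forall^\downarrow$. If $\delta$ is pending, then $X$ meets no option of $\delta$, so by ($\exists$) some $X'$ meets $\delta^\downarrow$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $\mathcal{L}_k$ be the family of sets linked by a game born by day $k$. We can read off $\mathcal{L}_0$ from the outcomes of the subpositions. By the Linking Theorem, $\Delta\in\mathcal{L}_{k+1}$ iff $\Delta\in\mathcal{L}_0$ or some expansion of $\Delta$ has all its successors in $\mathcal{L}_k$. There are only $4^{ns}$ sets of demands, so the increasing sequence $\mathcal{L}_k$ is constant from $k=4^{ns}$ on. Each step can be computed in time $2^{O(s)}$.
\end{proof}

This iteration is similar to the elimination procedures of modal logic~\cite{pratt}. To get down to polynomial space, we show that the recursion seldom branches. Let $V=\{0\}$ for the rest of the section.

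Number the subpositions $1,\ldots,s$ so that every move decreases the number. For each sign that occurs in $\Delta$, the \emph{leaders} of that sign are the demands of that sign whose game has the highest number. If this number is $k$ and there are $\ell$ such leaders, the sign contributes $nk+\ell$ to the \emph{rank} of $\Delta$. An absent sign contributes~$0$. Since $1\leq\ell\leq n$, the rank is at most $2n(s+1)$.

An expansion has the same leaders as $\Delta$. So the rank of a successor is at most that of $\Delta$, with equality only if the successor contains the shift of every leader.

Given a game $X$ that links $\Delta$, we build a finite \emph{linking tree} with root $(\Delta,X)$. A node whose set is linked by $0$ is a leaf. At any other node we apply Theorem~\ref{thm:link}(b) and create one child for each successor. The child consists of that successor and an option that links it, \emph{chosen to have type $0$ if possible}.

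\begin{lemma}\label{lem:shape}
Suppose $\Delta$ contains a positive demand. In any linking tree for $\Delta$, the nodes of the same rank as $\Delta$ form either a path or a subtree with at most $2n$ levels.
\end{lemma}

\begin{proof}
These nodes form a subtree containing the root, and at depth $j$ they contain the $j$-fold shift of every leader of $\Delta$. Fix a positive leader $(K,i,+)$.

\emph{Case 1: some negative leader has seat $i$.} At every depth, one of the two shifted leaders is existential, and at most one successor retains it. So the subtree is a path.

\emph{Case 2: some negative leader has a different seat.} At the depth $j<n$ for which $i-j=1$, both shifted leaders are existential, and no successor retains both. So there are at most $n$ levels.

\emph{Case 3: all demands are positive.} By Proposition~\ref{prop:types}(a), every node whose game has type $0$ is a leaf. Suppose there are more than $2n$ levels. Then the subtree contains consecutive nodes with games $X_0,\ldots,X_n$ such that $K+X_j$ has type $-j$. None of $X_0,\ldots,X_{n-1}$ has type $0$. By Proposition~\ref{prop:types}(b) and~(c), there is a $u$ with $1\leq u\leq n-1$ such that $K$ has type $-u$, while $X_0$ and $X_n$ have type $u$.

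Now $X_{u-1}$ has type $1$, so it has an option of type $0$. If no demand were pending at that node, we would have chosen such an option as $X_u$. Therefore $X_u$ was chosen for a pending demand $(L,1,+)$, and $L+X_u$ has type $0$. It follows that $X_u$ has some type $w\neq0$, and that $L$ has type $-w$.

Both $K$ and $K+X_u$ have type $-u$. As $w\neq0$, this must be the exceptional case of Proposition~\ref{prop:types}(b), so $u=n-1$. Thus $X_n$ is an option of $X_u$, and it has type $-1$. Since $w\neq0$, this forces $w=1$. But then $L$, $X_n$ and $L+X_n$ all have type $-1$, the last because it is an option of $L+X_u$. Since $-1\neq1$, this contradicts Proposition~\ref{prop:types}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Consider the following nondeterministic procedure. It keeps a stack of sets of demands, initially just $\Delta$, and accepts when the stack is empty. At each step it removes the top set. If that set is linked by $0$, or has no positive demand (and so is linked by $\Omega$), it is discarded. Otherwise the procedure guesses an expansion and pushes its successors in some order. There are at most $M=2ns$ of them. By Theorem~\ref{thm:link}(a), the procedure accepts only linked sets.

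We claim that a linked set of rank $\rho$ can be cleared using at most $1+2nM\rho$ places on the stack. This is clear if it has no positive demand. Otherwise, follow the subtree described in Lemma~\ref{lem:shape}, and clear each set of smaller rank by induction when it comes to the top. If the subtree is a path, always push the child on the path first, so that it is handled last; then at most $M$ sets are ever left waiting. If the subtree has at most $2n$ levels, then at most $2nM$ sets are left waiting. This proves the claim.

So linked sets can be recognized in nondeterministic polynomial space. By Savitch's theorem~\cite{savitch}, they can be recognized in deterministic polynomial space.
\end{proof}

\section{Ladders and Tests}

We return to an arbitrary convention $V$. Our next aim is to construct games that impose prescribed logical conditions on the other summand.

Say that $X$ \emph{passes} $K$ if $0\in o(K+X)$, and \emph{fails} $K$ otherwise. A game is \emph{doomed} if $\Omega$ can be reached from it in at most $n-1$ moves. If either $K$ or $X$ is doomed, then $X$ fails $K$.

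Fix $c\in V$. For $r\in\Z_n$, let $T_r$ be the chain $C_\ell$ with $0\leq\ell<n$ and $\ell\equiv r-c\pmod n$. Given a game $E$ and a finite set of games $\C$, the \emph{ladder} $\Lambda_r(E,\C)$ is the game $U_1$, where
\[U_{n-1}=\{\Omega\}\cup\C,\qquad U_{n-2}=\{U_{n-1},E\},\]
\[U_a=\{U_{a+1},T_{r-a-1}\}\quad(1\leq a\leq n-3).\]
Every \emph{rung} $U_a$ is doomed. So if the opponents leave Solo on a rung, she must step off the ladder immediately.

\begin{definition}
\emph{Tests} of \emph{degree} $r\in\Z_n$ are defined recursively as follows. A \emph{clause} of degree $r$ is a nonempty finite set of tests of degree $r$.
\begin{enumerate}
\item[(i)] $T_r$ is a test of degree $r$.
\item[(ii)] Let $\Phi$ be a nonempty finite set of clauses of degree $r$. Let $\E$ be a finite set of tests of degree $r-1$, each of the form $T_{r-1}$ or $[\Psi]$. Then
\[[\Phi\mid\E]=\E\cup\{\Lambda_r(T_{r+1},\C):\C\in\Phi\}\]
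is a test of degree $r$. We abbreviate $[\Phi\mid\{T_{r-1}\}]$ to $[\Phi]$.
\item[(iii)] Let $E$ be a test of degree $r+1$, of the form $T_{r+1}$, $[\Psi]$ or $\Box F$. Then
\[\Box E=\{T_{r-1},\ \Lambda_r(E,\{T_r\})\}\]
is a test of degree $r$.
\end{enumerate}
\end{definition}

We say that $X$ \emph{satisfies} $\Phi$ if it passes at least one test in each clause of $\Phi$. We say that $X$ is \emph{$r$-calm} if every $X^{(b)}$ with $0\leq b\leq n-1$ passes $T_{r+b}$.

\begin{lemma}\label{lem:tests}
Let $X$ be any game, and let $\Box E$ and $[\Phi\mid\E]$ have degree $r$.
\begin{enumerate}
\item[(a)] If $X$ passes $\Box E$, then every $X'$ passes $E$.
\item[(b)] If $X$ passes $[\Phi\mid\E]$, then $X$ satisfies $\Phi$, and every $X^{(n-1)}$ either passes a member of $\E$ or has an option that passes $[\Phi\mid\E]$.
\item[(c)] If $X$ is $r$-calm, then the converses of (a) and (b) hold. In particular, an $r$-calm game passes $[\Phi]$ iff it satisfies $\Phi$.
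\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $n-1$ moves the opponents can reach $U_{n-2}+X'$. Every reply other than $E+X'$ leaves a doomed summand.

(b) For each clause $\C$, the opponents can reach $U_{n-1}+X$ on the corresponding ladder, and Solo's winning reply must be to a member of $\C$. They can also reach any $[\Phi\mid\E]+X^{(n-1)}$, and there her winning reply cannot be onto a ladder.

(c) Let $K$ be the test in question, and assume the conclusion of (a) or (b). By inspection, every $K^{(a)}$ with $1\leq a\leq n-1$ is one of the following:
\begin{enumerate}
\item[(1)] The chain $T_{r-a}$;
\item[(2)] A game that has $T_{r-a-1}$ as an option;
\item[(3)] The rung $U_{n-2}$ of the ladder of $K=\Box E$, with $a=n-2$; or
\item[(4)] The rung $U_{n-1}$ of one of the ladders of $K=[\Phi\mid\E]$, with $a=n-1$.
\end{enumerate}
Here we use the restrictions in the definition. The test $E$ is reached only when $a=n-1$, and falls under (1) or (2). Inside a member $[\Psi]$ of $\E$, only the rungs $U_1,\ldots,U_{n-2}$ are within reach, and they fall under (2).

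Put Solo in seat $0$ on $K+X$. Suppose first that the opponents reduce $K$ to $0$ before her turn, having made $a$ moves in $K$ and $b$ in $X$. Then $T_{r-a}$ is $0$, so $T_{r+b}$ is $C_{a+b}$. Since $X^{(b)}$ passes this chain and $a+b\leq n-1$, we have $-(a+b)\in o(X^{(b)})$. This is Solo's current seat, so she wins.

Otherwise Solo is to move from $K^{(a)}+X^{(b)}$, with $a+b=n-1$ and $K^{(a)}$ nonzero. In cases (3) and (4), and when $a=0$ and $K=[\Phi\mid\E]$, our assumption supplies a winning move. In every other case she can move to $T_{r-a-1}+X^{(b)}$. This wins by calmness, since $r-a-1=r+b$ in $\Z_n$.

The last assertion follows because calmness makes every $X^{(n-1)}$ pass $T_{r-1}$.
\end{proof}

\subsection*{Courses and Markers}

We next need a supply of games on which tests can be evaluated exactly. Put
\[R_n=\Omega,\qquad R_a=\{R_{a+1},C_{n-a-1}\}\quad(0\leq a\leq n-1).\]

\begin{definition}
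The games $0$ and $R_0$ are \emph{courses} of degree $0$. A nonempty finite set of courses of degree $r-1$ is a course of degree $r\in\Z_n$.

The \emph{height} $h(X)$ of a course of degree $0$ is the least $k$ such that $R_0$ can be reached from $X$ in $nk$ moves through courses, or $\infty$ if there is no such $k$.
\end{definition}

Every option of a course is a course, apart from the option $R_1$ of $R_0$. Thus if $X$ has degree $0$ and $j\leq nh(X)$, then every $X^{(j)}$ is a course of degree $-j$.

For $k\geq0$, define tests of degree $0$ by
\[D_k=\Box^{nk+1}T_1,\qquad Z_k=[\{\{D_k\}\}\mid\emptyset].\]

\begin{lemma}\label{lem:courses}
Let $X$ be a course of degree $0$.
\begin{enumerate}
\item[(a)] If $j\leq nh(X)$, then every $X^{(j)}$ passes $T_j$. In particular, $X$ is $0$-calm if $h(X)\geq1$.
\item[(b)] If $\Box^jE$ has degree $0$ and $j+n-2\leq nh(X)$, then $X$ passes $\Box^jE$ iff every $X^{(j)}$ passes $E$.
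\item[(c)] $X$ passes $D_k$ iff $h(X)>k$.
\item[(d)] $X$ passes $Z_k$ iff $h(X)>k$ and every $X^{(n-1)}$ has an option that passes $Z_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $T_j+X^{(j)}$, Solo starts in seat $0$ and moves the second component to a course whenever that component is nonzero. From a course, the opponents' $n-1$ moves can lead only to a course or to one of $R_1,\ldots,R_{n-1}$, so she can always do this. Give $R_a$ degree $-a$. Then every move in the second component lowers its degree by one, and the degree ends at $0$. The total number of moves is therefore $(j-c)-j=-c$ modulo $n$, and Solo finishes in seat $c\in V$.

(b) By (a), every $X^{(b)}$ with $b<j$ is $b$-calm. Apply Lemma~\ref{lem:tests}(a) and~(c) repeatedly.

(c) If $h(X)>k$, then $X$ passes $D_k$ by (a) and (b). If $h(X)\leq k$, then $R_1$ can be reached in at most $nk+1$ moves. Were $X$ to pass $D_k$, Lemma~\ref{lem:tests}(a) would show that $R_1$ passes some test. But $R_1$ is doomed.

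(d) This follows from (a), (c), and Lemma~\ref{lem:tests}.
\end{proof}

In particular, $0$ passes every $Z_k$. For $d\geq1$ and $e\geq0$, put
\[S(d,e)=\sharp^{nd-1}\{0,\ \sharp^{ne}R_0\}.\]
This is a course of degree $0$ and height $d+e$: a long path toward $R_0$, with a single escape to $0$. By Lemma~\ref{lem:courses}(d) and induction on $d$,
\[S(d,e)\textrm{ passes }Z_k\quad\textrm{iff}\quad e\geq k.\]
So tests can measure two independent quantities, $d+e$ and $e$. Given $m\geq1$, define \emph{markers} $S_a$ and tests $Q_a$ of degree $0$, for $1\leq a\leq m$, by
\[S_a=S(3a,\,m-a),\qquad Q_a=[\{\{D_{m+2a},\,Z_{m-a+1}\}\}].\]
The only position $n$ moves from $S_a$ is $S_a^{(n)}=S(3a-1,\,m-a)$.

\begin{lemma}\label{lem:markers}
$S_a$ fails $Q_a$. If $b\neq a$, then both $S_b$ and $S_b^{(n)}$ pass $Q_a$.
\end{lemma}

\begin{proof}
$S(d,e)$ is $0$-calm, so it passes $Q_a$ iff $d+e>m+2a$ or $e>m-a$. Neither inequality holds for $S_a$. For $S_b$ and $S_b^{(n)}$, the first holds if $b>a$ and the second if $b<a$.
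\end{proof}

\section{The Hardness Theorem}

\begin{theorem}\label{thm:hard}
For every $n\geq3$ and every convention $V$, deciding whether $G\equiv H$ is PSPACE-hard, even when $G$ and $H$ are given as game trees. For $V=\{0\}$ the problem is PSPACE-complete.
\end{theorem}

By a \emph{coloring} of a graph we mean a proper vertex coloring with colors $1,2,3,4$. A \emph{recoloring sequence} is a sequence of colorings in which consecutive terms differ at one vertex. We use the following result.

\begin{theorem}[Bonsma and Cereceda~\cite{bc}]\label{thm:bc}
Given a graph and two colorings $f$ and $g$, it is PSPACE-complete to decide whether there is a recoloring sequence from $f$ to $g$. Moreover, there are instances of size $O(N^2)$ in which such sequences exist, but all have length at least a positive constant times $2^N$.
\end{theorem}

As in the hardness proofs for temporal logic~\cite{sc}, we arrange that a distinguishing game must contain a path that spells out a solution.

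Fix a graph with nonempty vertex set $W$, and fix colorings $f$ and $g$. Put $m=4|W|$, and identify the pairs (vertex, color) with $1,\ldots,m$. We regard a coloring as a set of pairs. Two pairs \emph{clash} if they give the same color to adjacent vertices.

Put $L_a=\Box^nQ_a$. Let $\Phi_A$ consist of the following clauses of degree $0$:
\begin{enumerate}
\item[(i)] $\{Q_a\}$, for $1\leq a\leq m$;
\item[(ii)] $\{\Box^jT_j\}$, for $0\leq j\leq2n-2$;
\item[(iii)] $\{L_a,L_b\}$ and $\{L_a,\Box^nL_b\}$, for each ordered pair $a,b$ that clash.
\end{enumerate}
Let $\Phi_B$ consist of the clauses (i) and the single further clause $\{L_a:a\in g\}$. Define
\begin{align*}
A_0&=[\Phi_A\mid\emptyset],\\
A&=\big[\{\{A_0\}\}\cup\{\{L_a\}:a\notin f\}\big],\\
E_v&=\big[\{\{\Box Q_a\}:a\textrm{ is a pair with vertex }v\}\big]\qquad(v\in W),\\
B&=\big[\Phi_B\mid\{E_v:v\in W\}\big].
\end{align*}
The tests $E_v$ have degree $-1$, and the other three have degree $0$.

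\begin{lemma}\label{lem:sound}
Suppose some game $X$, of birthday $\beta$, passes $A$ and fails $B$. Then there is a recoloring sequence from $f$ to $g$ with at most $\beta|W|$ steps.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:tests} throughout. We construct games $X_0,X_1,\ldots$, each passing $A_0$ and failing $B$, starting with $X_0=X$. Put
\[F_t=\{a:X_t\textrm{ fails }L_a\}.\]
Since $X$ passes $A$, we have $F_0\subseteq f$.

Suppose $X_t$ has been found. If $g\subseteq F_t$, we stop. Otherwise $X_t$ passes some $L_a$ with $a\in g$; and since it satisfies $\Phi_A$, it satisfies $\Phi_B$. By the clauses (ii), $X_t$ is $0$-calm and every $X_t^{(n-1)}$ is $(-1)$-calm.

Now $X_t$ fails $B$, so by Lemma~\ref{lem:tests}(c) there is some $Y=X_t^{(n-1)}$ that fails every $E_v$, and all of whose options fail $B$. Since $X_t$ passes $A_0$, some option of $Y$ passes $A_0$. Take this option as $X_{t+1}$.

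For each $v$, the $(-1)$-calm game $Y$ fails $E_v$, so it fails $\Box Q_a$ for some pair $a$ with vertex $v$. Then $X_t$ fails $L_a=\Box^{n-1}\Box Q_a$. Thus $F_t$ contains a pair for every vertex.

Birthdays decrease, so the construction stops at some $\tau\leq\beta$, with $g\subseteq F_\tau$. Suppose $a\in F_t$ and $b$ clashes with $a$. By the clauses (iii), $X_t$ passes both $L_b$ and $\Box^nL_b$. Hence $b\notin F_t$, and if $t<\tau$ then also $b\notin F_{t+1}$. So there is no clash within any $F_t$, nor within any $F_t\cup F_{t+1}$.

We may therefore choose colorings $f_t\subseteq F_t$, with $f_\tau=g$. Necessarily $f_0=f$. Change $f_t$ into $f_{t+1}$ one vertex at a time. Every intermediate assignment lies in $F_t\cup F_{t+1}$, and so is proper.
\end{proof}

\begin{lemma}\label{lem:complete}
If there is a recoloring sequence from $f$ to $g$, then some game passes $A$ and fails $B$.
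\end{lemma}

\begin{proof}
Let the sequence be $f=f_0,\ldots,f_\tau=g$, and put $f_{\tau+1}=\emptyset$. Consecutive colorings differ at only one vertex, so no $f_t\cup f_{t+1}$ contains a clash. Put $X_{\tau+1}=0$, and for $t=\tau,\ldots,0$ put
\[Y_t=\{X_{t+1}\}\cup\{S_a:a\in f_t\},\qquad X_t=\sharp^{n-1}Y_t.\]
Each $X_t$ is a course of degree $0$ and height at least $m+3$. It is therefore $0$-calm, and Lemma~\ref{lem:courses}(b) applies to it for all $j\leq2n$.

We first check that every $X_t$ satisfies $\Phi_A$. By Lemma~\ref{lem:courses}(d) and downward induction on $t$, it passes $Z_k$ for all $k\leq m$, and hence passes every $Q_a$. This gives (i). The clauses (ii) follow from Lemma~\ref{lem:courses}(a) and~(b).

For (iii), note that $X_{\tau+1}=0$ passes every $L_a$. For $t\leq\tau$, the positions $n$ moves from $X_t$ are the options of $Y_t$. So by Lemma~\ref{lem:markers},
\begin{equation}\label{eq:read}
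X_t\textrm{ passes }L_a\quad\textrm{iff}\quad a\notin f_t.\tag{\dag}
\end{equation}
The positions $2n$ moves from $X_t$ are the $S_a^{(n)}$ with $a\in f_t$ and, if $t<\tau$, also $X_{t+2}$ and the $S_a$ with $a\in f_{t+1}$. Hence $X_t$ passes $\Box^nL_b=\Box^{2n}Q_b$ whenever $b\notin f_t\cup f_{t+1}$. Now if $a$ and $b$ clash, then either $a\notin f_t$ or $b\notin f_t\cup f_{t+1}$. This gives (iii).

By Lemma~\ref{lem:tests}(c) and downward induction, every $X_t$ passes $A_0$. Together with (\ref{eq:read}), this shows that $X_0$ passes $A$.

Finally, we show by downward induction that $X_t$ fails $B$ for all $t\leq\tau$. By (\ref{eq:read}), $X_\tau$ fails every $L_a$ with $a\in g$, so it fails $B$. Let $t<\tau$. Each $S_a$ fails $Q_a$, and hence fails $B$; so every option of $Y_t$ fails $B$. Moreover $Y_t$ fails every $E_v$, since it has an option $S_a$ for which $a$ has vertex $v$. By Lemma~\ref{lem:tests}(b), $X_t$ fails~$B$.
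\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Put
\[G=\{\Omega,A,B\},\qquad H=\{\Omega,B\}.\]
For every $X$, both $G+X$ and $H+X$ have the option $\Omega+X$, so their outcomes are contained in $\{1\}$. In particular, a move in $X$ never wins for the next player. Therefore $1\in o(G+X)$ iff $X$ passes $A$ or $B$, while $1\in o(H+X)$ iff $X$ passes~$B$.

So $X$ distinguishes $G$ from $H$ precisely when it passes $A$ and fails $B$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $G\not\equiv H$ iff there is a recoloring sequence from $f$ to $g$.

The tree of a test consists of one copy of each listed ingredient, plus a bounded number of nodes for each ladder. Thus $Q_a$, $L_a$ and $\Box^nL_a$ have $O(m)$ nodes, and $G$ and $H$ have $O(m^3)$. They can be written down in polynomial time. Since PSPACE is closed under complement, hardness follows from Theorem~\ref{thm:bc}. Completeness for $V=\{0\}$ then follows from Theorem~\ref{thm:upper}(b).
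\end{proof}

\section{Comparison with the Two-Player Theories}

For two players, the tests of~\cite{conway,siegel} are recursions on pairs of subpositions, so they run in polynomial time. Siegel's adjoint, like Conway's mate, completes any game to a second-player win, and this supplies a way to meet each requirement separately. With three players no summand rescues a doomed game. Ladders exploit this to force genuine choices among requirements, and Theorem~\ref{thm:hard} shows that the resulting difficulty is intrinsic.

\begin{corollary}
Let $n\geq3$. Unless $\mathrm{P}=\mathrm{PSPACE}$, no canonical form, and no other complete invariant for $\equiv$, can be computed from the game tree in polynomial time.
\end{corollary}

\begin{proof}
Comparing invariants would decide equivalence in polynomial time.
\end{proof}

There is also an unconditional consequence: the birthday bound in Theorem~\ref{thm:upper}(a) cannot be made polynomial.

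\begin{corollary}
Let $n\geq3$. There is a constant $\gamma>0$ such that, for all large $N$, there are inequivalent games whose trees have $O(N^6)$ nodes, but which are not distinguished by any game born before day $\gamma\,2^N/N^2$.
\end{corollary}

\begin{proof}
Construct $G$ and $H$ from the instances in the second part of Theorem~\ref{thm:bc}, so that $m=O(N^2)$. They are inequivalent by Lemma~\ref{lem:complete}, and Lemma~\ref{lem:sound} gives the bound.
\end{proof}

Our polynomial space bound uses $V=\{0\}$ only in Case~3 of Lemma~\ref{lem:shape}. For the other conventions, including Spindler's, we have shown that equivalence is PSPACE-hard and decidable in exponential time, but we have not determined its exact complexity.

\end{document}
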